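\documentclass[letterpaper]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\def\ZZ{\mathbb{Z}}

\begin{document}

\title{Recognizing Quivers of Finite Mutation Type by Linear Algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Seven showed that, among quivers of finite mutation type, those coming from triangulated surfaces are distinguished by radical vectors of their skew-symmetric matrices. We give a criterion of this kind for arbitrary quivers. It implies that a quiver comes from a surface as soon as its subquivers with at most six vertices do, and six is best possible. We also characterize the nine exceptional mutation classes of type $E$ by a semidefinite form. Together, these results allow finite mutation type to be read off from a single quiver.
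\end{abstract}

\maketitle

\section{Introduction}

Almost all quivers of finite mutation type come from triangulations of surfaces \cite{FST,FSTu}. Seven \cite{S1} characterized the surface quivers by radical vectors of the associated skew-symmetric matrix, but his theorem applies only to a quiver already known to be of finite mutation type. In this paper we remove that hypothesis. We then treat the exceptional types, and obtain a criterion for finite mutation type itself.

We first fix terminology. A quiver $Q$ on $n$ vertices is identified with a skew-symmetric integer matrix $B=(b_{ij})$: if $b_{ij}>0$, there is an edge $i\to j$ of weight $b_{ij}$. Edges of weights $1$ and $2$ are \emph{single} and \emph{double}, and a double edge is written $i\Rightarrow j$. A quiver with only single edges is \emph{simply-laced}. Subquivers are full. A \emph{cycle} is chordless and has at least three vertices. The mutation $\mu_m$ changes the signs in row and column $m$, and adds $\operatorname{sgn}(b_{im})\max(b_{im}b_{mj},0)$ to every other entry $b_{ij}$. The quiver is of \emph{finite mutation type} if its mutation class is finite. We say that $Q$ \emph{comes from a surface} if each of its components is the quiver of an ideal triangulation in the sense of \cite{FST}. The classification of Felikson, Shapiro and Tumarkin reads as follows.

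\begin{theorem}[{\cite[Theorem 6.1]{FSTu}}]\label{th:class}
A connected quiver with at least three vertices is of finite mutation type if and only if it comes from a surface or is mutation-equivalent to one of $E_r$, $E_r^{(1)}$, $E_r^{(1,1)}$ $(r=6,7,8)$, $X_6$, $X_7$.
\end{theorem}

Here $E_r^{(1,1)}$ is obtained from the tree $E_r^{(1)}$, with the three edges at the branch vertex $u$ directed towards $u$, by adding a vertex $v$, a double edge $u\Rightarrow v$, and arrows from $v$ to the three neighbors of $u$. The same construction with the four edges at the center of $D_4^{(1)}$ gives $D_4^{(1,1)}$. The quivers $X_6$ and $X_7$ were found in \cite{DO}; each has at least two double edges.

A \emph{claw} is an orientation of the tree $D_4$. A \emph{diamond} is a four-vertex quiver made of two oriented simply-laced triangles with a common edge. A vector $u$ is \emph{radical} if $Bu=0$. Seven's theorem \cite[Theorem 1.2]{S1} says that a quiver of finite mutation type with at least three vertices comes from a surface if and only if every claw, every diamond and every oriented simply-laced cycle of length at least four supports a radical vector of a prescribed form, with coordinates $0,\pm1$.

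For general quivers we need one more notion. A \emph{Euclidean cycle} is a double edge or a non-oriented simply-laced cycle. Its sources and sinks are taken with respect to the cycle itself, and its other vertices are called \emph{passing}. A Euclidean cycle $C$ is \emph{balanced} if every vertex $k\notin C$ satisfies
\[
\sum_{c\in C}b_{kc}=0,\qquad b_{ks}\ge0\ \text{ for each source $s$},\qquad b_{kt}\le0\ \text{ for each sink $t$}.
\]
Our main result is the following.

\begin{theorem}\label{th:main}
Let $Q$ be a connected quiver which is not mutation-equivalent to $D_4$, $D_4^{(1)}$ or $D_4^{(1,1)}$. Then $Q$ comes from a surface if and only if:
\begin{enumerate}
\item[(i)] all weights are at most $2$, and every Euclidean cycle with at most four vertices is balanced;
\item[(ii)] every claw and every diamond supports exactly one non-zero radical vector, up to scalar multiples.
\end{enumerate}
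\end{theorem}

The three excluded classes come from surfaces and have at most six vertices. Condition (ii) says that the four columns of $B$ indexed by the subquiver have rank exactly $3$. The word ``exactly'' matters: the tree obtained by extending one leg of $D_4^{(1)}$ satisfies (i) and Seven's conditions, but is of infinite mutation type. For quivers of finite mutation type, (i) always holds and rank $2$ occurs only in the excluded classes (Lemmas \ref{lem:balanced} and \ref{lem:rank2}). So in Seven's setting it suffices to find some non-zero radical vector on each claw and each diamond.

The proof reconstructs the triangulation from $B$ and does not use Theorem \ref{th:class}. It starts by showing that $B$ modulo $2$ is described by a line graph. The connection between alternating forms over $\ZZ/2\ZZ$, line graphs and $E_6$ is known from \cite{S3,Cu}.

The main technical step of \cite{FSTu} is that a minimal quiver not coming from a surface has at most seven vertices \cite[Theorem 5.2]{FSTu}. We obtain the optimal bound.

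\begin{theorem}\label{th:six}
A quiver comes from a surface if and only if all its subquivers with at most six vertices do. The number six cannot be lowered.
\end{theorem}

For the types $E$ we use symmetric matrices, following \cite{BGZ,S2}. A \emph{companion} of $Q$ is a symmetric matrix $A$ with $a_{ii}=2$ and $|a_{ij}|=|b_{ij}|$ for $i\ne j$. It is \emph{admissible} if the product of the numbers $-a_{ij}$ along each cycle is negative for oriented cycles and positive for the others. If $Q$ is connected and $A$ is positive semidefinite, then $\Lambda=\ZZ^n/\ker A$ is an irreducible root lattice. We say that $A$ is \emph{of type $E$} if it is positive semidefinite and $\Lambda$ is $E_6$, $E_7$ or $E_8$.

Let $C$ be a Euclidean cycle with $p$ arrows in one direction and $q$ in the other; for a double edge $p=q=1$. An \emph{apex} of $C$ is a vertex outside $C$ with a single arrow to each source, a single arrow from each sink, and no other edge to $C$. Let $\beta(C)$ be the number of apexes, increased by one for each of $p,q$ that exceeds $1$.

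\begin{theorem}\label{th:E}
A connected quiver $Q$ is mutation-equivalent to one of $E_r$, $E_r^{(1)}$, $E_r^{(1,1)}$ $(r=6,7,8)$ if and only if:
\begin{enumerate}
\item[(i)] $Q$ has an admissible companion of type $E$;
\item[(ii)] $Q$ has no Euclidean cycle, or exactly one Euclidean cycle $C$, and then $\beta(C)\ge3$.
\end{enumerate}
\end{theorem}

Criteria of this kind were known for finite type \cite{BGZ} and, with a list of forbidden subquivers, for affine type \cite{S2}. Theorem \ref{th:E} also covers the types $E_r^{(1,1)}$. Its proof uses a description of quivers with a Euclidean cycle that extends Bastian's description of affine type $A$ \cite{Ba}. Combining Theorems \ref{th:class}, \ref{th:main} and \ref{th:E} gives:

\begin{corollary}\label{cor:finite}
A connected quiver with at least three vertices is of finite mutation type if and only if it satisfies the conditions of Theorem \ref{th:main}, or satisfies those of Theorem \ref{th:E}, or lies in one of the five classes $D_4$, $D_4^{(1)}$, $D_4^{(1,1)}$, $X_6$, $X_7$.
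\end{corollary}

The five listed classes have at most seven vertices. The recognition problem was posed in \cite[Problem 12.5]{FST}. Earlier solutions reduce it to the mutation classes of ten-vertex subquivers \cite[Theorem 7.4]{FSTu}, or search for a block decomposition and compare with the exceptional classes \cite{Gu}. The characterization by semidefinite companions in \cite{FLST} involves every quiver of the mutation class.

Finally, Theorem \ref{th:main} extends to skew-symmetrizable matrices through the local unfoldings of \cite{FSTu2}. The diagram of such a matrix has weights $|b_{ij}b_{ji}|$. Let $\Delta$ be a connected diagram with weights in $\{1,2,4\}$, at least one of them equal to $2$. Its vertices split uniquely into two parts so that the edges of weight $2$ are exactly the edges between the parts. Suppose one part $P$ spans only edges of weight $4$. Form a quiver $Q_P$ by replacing each vertex of $P$ by two non-adjacent copies and each edge meeting $P$ by single arrows between all corresponding copies. Edges of weights $1$ and $4$ outside $P$ become single and double edges.

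\begin{corollary}\label{cor:orb}
The diagram $\Delta$ comes from a triangulated orbifold in the sense of \cite{FSTu3} if and only if, for one of its two parts $P$, the quiver $Q_P$ is defined and either satisfies the conditions of Theorem \ref{th:main} or lies in one of the three classes excluded there.
\end{corollary}

Section \ref{sec:pre} collects the tools, and Section \ref{sec:proof} contains the proofs.

\section{Preliminary results}\label{sec:pre}

We use the following known facts.

\begin{proposition}\label{prop:known}
\begin{enumerate}
\item[(a)] Coming from a surface is preserved by mutation and implies finite mutation type \cite{FST}.
\item[(b)] Finite mutation type passes to subquivers. A connected quiver of finite mutation type with at least three vertices has weights at most $2$. If it has exactly three vertices and a double edge, it is an oriented triangle with weights $2,1,1$ or $2,2,2$ \cite[Proposition 2.1]{S1}.
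\item[(c)] A simply-laced tree of finite mutation type is Dynkin or extended Dynkin \cite{BR}.
\item[(d)] A connected quiver is \emph{of type $A$}, that is, mutation-equivalent to a path, if and only if it is simply-laced, all its cycles are oriented triangles, and it has no claw or diamond \cite{BV}.
\end{enumerate}
\end{proposition}

It is convenient to restate the block decompositions of \cite{FST}. A \emph{triple} $(X,Y,Z)$ consists of three disjoint, possibly empty, sets of at most two vertices, called its \emph{sides}. It contributes an arrow from each vertex of $X$ to each vertex of $Y$, and likewise from $Y$ to $Z$ and from $Z$ to $X$. We write $x$ for the side $\{x\}$. A \emph{presentation} of $Q$ is a family of triples whose contributions add up to $B$, such that each vertex lies in at most two triples, and a vertex of a two-element side lies in only one.

\begin{proposition}\label{prop:pres}
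A quiver comes from a surface if and only if it has a presentation. In particular, this property passes to subquivers.
\end{proposition}

\begin{proof}
Given an ideal triangulation, take a triple for each triangle that is not self-folded. A boundary segment gives an empty side, and a loop enclosing a self-folded triangle forms a side together with its radius. By the definition of $B$ in \cite[Section 4]{FST}, this is a presentation.

Conversely, discard the triples with at most one non-empty side. A triple with side sizes $2,2,0$ or $2,2,2$ is a whole component, and comes from an annulus or from a sphere with four punctures. Every other triple is one of the blocks I--V of \cite{FST}, with its one-element sides as outlets. Quivers glued from blocks come from surfaces by \cite[Theorem 13.3]{FST}. Finally, a presentation restricts to any set of vertices.
\end{proof}

The next lemma is close to the description of admissible frozen vertices for affine quivers in \cite{FT}.

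\begin{lemma}\label{lem:balanced}
In a quiver of finite mutation type, every Euclidean cycle $C$ is balanced.
\end{lemma}

\begin{proof}
For a double edge this is Proposition \ref{prop:known}(b). We continue by induction on $|C|$. Suppose $w\to c\to z$ is a path in $C$. After mutation at $c$, the set $C\setminus c$ is a Euclidean cycle with the same sources and sinks. For $k\notin C$, the only entries on $C\setminus c$ that change are
\[
b'_{kw}=b_{kw}+\min(b_{kc},0),\qquad b'_{kz}=b_{kz}+\max(b_{kc},0).
\]
Since $w$ is not a sink and $z$ is not a source, the conditions for $C\setminus c$ imply those for $C$.

If $C$ has no passing vertex, mutate at a source $s$. The new cycle has a passing vertex, so it is balanced. As $s$ is now a sink, $b_{ks}\ge0$. The mutation therefore changes $b_{ks}$ to $-b_{ks}$ and adds $b_{ks}$ to two other entries, so it preserves the sum. Sinks are treated in the same way.
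\end{proof}

For a claw or diamond $S$, let $\rho(S)$ be the rank of the four columns of $B$ indexed by $S$. The principal submatrix $B_S$ has rank $2$, so $2\le\rho(S)\le4$. The radical vectors supported in $S$ form a lattice of rank $4-\rho(S)$. A mutation at a vertex of $S$ acts on these four columns by invertible row and column operations, so it preserves their rank. By such mutations we can turn $S$ into a \emph{standard claw}, with arrows $a,b,c\to y$.

\begin{lemma}\label{lem:rank3}
If $Q$ comes from a surface, then $\rho(S)\le3$ for every claw or diamond $S$.
\end{lemma}

\begin{proof}
We may assume that $S$ is a standard claw. In a presentation, each of $a,b,c$ lies in a side preceding $y$ in some triple. There are at most two such sides. So two of $a,b,c$ form a side, and their columns are equal.
\end{proof}

\begin{lemma}\label{lem:rank2}
Let $Q$ be connected, and let $S$ be a claw or diamond with $\rho(S)=2$. Suppose that every subquiver consisting of $S$ and at most two further vertices is of finite mutation type. Then $Q$ is mutation-equivalent to $D_4$, $D_4^{(1)}$ or $D_4^{(1,1)}$.
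\end{lemma}

\begin{proof}
We may assume that $S$ is a standard claw. Then the columns of $a,b,c$ are equal. We use Lemma \ref{lem:balanced} throughout.

Let $k\notin S$ be adjacent to $S$. If $k$ is not adjacent to $a$, it is joined to $y$ by a single edge; call this type L. Suppose $k$ is adjacent to $a$. This edge is single, since $b$ is adjacent to $k$ but not to $a$. The vertex $k$ is adjacent to $y$, since otherwise $c\to y$ enters a sink of the square $k,a,y,b$. The triangle $k,a,y$ is oriented. Indeed, otherwise it is simply-laced, the sum condition at $b$ gives $k\to a$, and then $b\to y$ enters its sink. Thus $y\to k\to a,b,c$, where the first edge is single or double; call this type T.

Consider three forms of $S\cup k$: a star, type T with a single edge, and type T with a double edge. Up to interchanging $y$ and $k$, they are connected by mutations at $y$, at $k$, and simultaneously at $a,b,c$. These mutations keep the three columns equal. Hence $S\cup k$ lies in the class of $D_4^{(1)}$.

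Bring it to the form $y\Rightarrow k\to a,b,c\to y$, and let $j$ be a further vertex adjacent to it. Since the double edge is balanced, $j$ is not of type T. So $j$ is of type L, and $k\to j\to y$. Thus every connected subquiver $S\cup\{j,k\}$ is mutation-equivalent to $D_4^{(1,1)}$, whose matrix has rank $2$. This proves the lemma for $n\le6$.

Return to the quiver in which $S$ is a standard claw. The rank condition shows that, in a connected $S\cup\{j,k\}$, we have $b_{jk}=0$ whenever the rows $j,k$ are linearly dependent on $S$. Hence every vertex outside $S$ is adjacent to $S$. Two vertices of type L would give a star with five leaves, contrary to Proposition \ref{prop:known}(c). Suppose $j,k$ both have type T. If an edge from $y$ to one of them is double, it is not balanced. Otherwise $j,k$ are non-adjacent, and $j\to c$ leaves a source of the square $j,a,k,b$. So $n\le6$.
\end{proof}

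We end with some facts about companions. View $A$ as the Gram matrix of vectors $\alpha_i$. Its mutation $A'=\mu_mA$ replaces $\alpha_m$ by $-\alpha_m$, and $\alpha_i$ by $\alpha_i-a_{im}\alpha_m$ whenever $i\to m$. Thus $A'$ is congruent to $A$ over $\ZZ$. If $A$ is admissible, then $A'$ is a companion of $\mu_mQ$ \cite[Proposition 3.2]{BGZ}, but it need not be admissible. An admissible companion is unique up to sign changes of the $\alpha_i$ \cite[Theorem 2.11]{S2}.

For a path $i\to m\to j$ of single edges,
\begin{equation}\label{eq:signs}
a'_{im}a'_{mj}=-a_{im}a_{mj},\qquad a'_{ij}=a_{ij}-a_{im}a_{mj}.
\end{equation}
So an oriented triangle created from such a path has the sign required for admissibility. Also, the sign of a cycle is unchanged when the mutation inserts $m$ into it or removes $m$ from it through an oriented simply-laced triangle.

Suppose $A$ is admissible and positive semidefinite. A double edge $\{u,v\}$ has $\alpha_u=\pm\alpha_v$ in $\Lambda$. Hence $|b_{ju}|=|b_{jv}|$ for all other $j$, and any cycle containing a double edge is an oriented triangle. In particular, every non-oriented cycle is Euclidean. A claw, a diamond, or an oriented cycle of length at least four spans a lattice $D_r$ with $r\ge4$ \cite{BGZ}, and these do not embed in a root lattice of type $A$. The least squared length of a non-zero vector in the dual lattice is $1$ for $D_r$, $r\ge4$, and is greater than $1$ for $E_6,E_7,E_8$ \cite[Chapter 4]{CS}.

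\section{Proofs of Main Results}\label{sec:proof}

\subsection{Proof of Theorem \ref{th:main}}

Necessity follows from Lemmas \ref{lem:balanced}--\ref{lem:rank2}. Assume now that (i) and (ii) hold. We will construct a presentation.

We first record four consequences. A radical vector supported in a claw vanishes at the center. Therefore (ii) gives:
\begin{enumerate}
\item[(C1)] The columns of the three leaves of a claw span a plane.
\item[(C2)] If some vertex is adjacent to exactly one leaf of a claw, then the columns of the other two leaves are equal up to sign.
\end{enumerate}
Say that $x$ \emph{agrees} on $y,y'$ if $b_{xy}=b_{xy'}$. Condition (i) gives:
\begin{enumerate}
\item[(B1)] Let $y,y'$ be non-adjacent, and let $x_1,x_2,x_3$ be pairwise non-adjacent and joined to both $y,y'$ by single edges. Then at most one $x_i$ agrees on $y,y'$.
\item[(B2)] Two simply-laced triangles $xyz$ and $x'yz$, with $x,x'$ non-adjacent, cannot both be non-oriented.
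\end{enumerate}
For (B1), if $x_1$ agrees, then the square $x_1,y,x_2,y'$ is non-oriented, so $x_3$ does not agree; by symmetry neither does $x_2$. For (B2), let $y\to z$. The sum conditions force $y\to x\to z$ and $y\to x'\to z$. Then $y\to x'$ leaves the source of $xyz$.

If $Q$ has no single edge, (i) shows that it is a vertex, a double edge, or an oriented triangle of double edges. These come from surfaces, so assume that $Q$ has a single edge.

Partition the vertices into \emph{classes} according to their columns modulo $2$. By (i), the ends of a double edge lie in one class. Two distinct classes are either joined by no edge or joined completely by single edges. Let $\Gamma$ be the resulting graph on the classes. It is connected, has at least two vertices, and distinct classes have distinct sets of neighbors.

A vertex in a neighboring class has opposite entries on the ends of a double edge. If two double edges met, their three vertices would be pairwise joined by double edges, and this would be impossible. So each class is a disjoint union of \emph{pieces}, each a single vertex or a double edge.

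\begin{lemma}\label{lem:line}
The graph $\Gamma$ is the line graph of a connected simple graph $H$ with degrees at most $3$.
\end{lemma}

\begin{proof}
Call a triangle of $\Gamma$ \emph{even} if every vertex is adjacent to an even number of its vertices. By the theorem of van Rooij and Wilf \cite{RW}, it suffices for being a line graph that $\Gamma$ has no induced $K_{1,3}$, and that every induced $K_4$ minus an edge contains an even triangle.

An induced $K_{1,3}$ lifts to a claw. A primitive radical vector on it reduces modulo $2$ to the sum of two leaves. These leaves then lie in the same class, a contradiction.

Now lift an induced $K_4$ minus an edge to $Q$. If one of its triangles is non-oriented, that triangle is even by (i). Otherwise we have a diamond. A primitive radical vector on it reduces to the sum over one of the triangles, or to the sum of the two non-adjacent vertices. The latter is impossible, so a triangle is even.

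Finally, $\Gamma$ contains no $K_4$. Indeed, any orientation of $K_4$ contains a non-oriented triangle, and the fourth vertex violates the sum condition. So the degrees in $H$ are at most $3$.
\end{proof}

We regard classes as edges of $H$, and call the vertices of $H$ \emph{nodes}.

\begin{lemma}\label{lem:generic}
If $\Gamma$ is not $K_2$ or $K_3$, then $Q$ has a presentation.
\end{lemma}

\begin{proof}
Let $t$ be a node of degree $3$, with neighbors $a,b,c$. Suppose its triangle in $\Gamma$ is even. Then $H$ has no other nodes. An edge $ab$ would have the same neighbors in $\Gamma$ as $tc$, so $H=K_{1,3}$ and $\Gamma=K_3$, which is excluded. Hence, by (i), every triangle of representatives of the three classes at $t$ is oriented. It follows that
\begin{equation}\label{eq:uniform}
\text{at a node of degree $3$, all arrows run } X\to Y\to Z\to X
\end{equation}
for a suitable naming of its classes. In particular, these classes contain no double edge.

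Call a class $X=\{x,x'\}$ \emph{folded} if it is a pendant edge of $H$ and its two columns are equal. Call it \emph{split} if it has at most one neighboring class at each end and, for a suitable naming, one of the following holds:
\begin{enumerate}
\item[(s1)] $x\Rightarrow x'$, and $x'\to k\to x$ for all neighbors $k$;
\item[(s2)] $x,x'$ are non-adjacent, $x'\to k\to x$ for the neighbors $k$ at one end, and $x\to k\to x'$ for those at the other end.
\end{enumerate}
We claim that every class $X=tt'$ with at least two vertices is folded or split.

\smallskip
Case 1. \emph{There are non-adjacent neighboring classes $Y$ at $t$ and $Y'$ at $t'$.} Take distinct $x,x'\in X$, and take $y\in Y$, $y'\in Y'$. If $x,x'$ are non-adjacent, the square $x,y,x',y'$ is oriented. Otherwise it would be balanced, and the columns of $y,y'$ would be congruent modulo $2$. If $x,x'$ are adjacent, their double edge is balanced. In both cases $y$ and $y'$ each have opposite entries on $x,x'$. Hence $|X|=2$, and by \eqref{eq:uniform} both $t,t'$ have degree $2$. So $X$ is split.

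\smallskip
Case 2. \emph{The class $X$ is not pendant, and Case 1 does not apply.} Then $t,t'$ have degree $2$, and their other edges are $Y=tt''$ and $Y'=t't''$. Since $\Gamma\ne K_3$, there is a third class $W$ at $t''$. Applying Case 1 to $Y$ and $Y'$ shows that they are singletons $y,y'$. Say $y\to y'\to w\to y$ for $w\in W$. As $W$ and $X$ have different neighbors, some vertex $z$ is adjacent to $w$ but not to $y$, $y'$ or $X$.

Put $s(x)=b_{xy}+b_{xy'}$ for $x\in X$. We claim that
\begin{equation}\label{eq:s}
b_{x'x}+s(x')=0\qquad\text{for distinct }x,x'\in X.
\end{equation}
If $xyy'$ is non-oriented, this follows from (i). If it is oriented, $\{x,w,y,y'\}$ is a diamond. Its radical vector vanishes at $w$ because of $z$, so it is a multiple of $e_x+e_y+e_{y'}$. This gives \eqref{eq:s} again.

If some $s(x)\ne0$, then \eqref{eq:s} joins $x$ to every other vertex of $X$. So $X$ is a double edge and (s1) holds. Otherwise $X$ has no edges. By (B2), at most one triangle $xyy'$ is non-oriented. At most one is oriented, since two would form a diamond supporting two independent radical vectors. Hence $|X|=2$ and (s2) holds.

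\smallskip
Case 3. \emph{The class $X$ is pendant, with $t'$ of degree $1$.} If $t$ has degree $3$, the columns of $X$ are equal by \eqref{eq:uniform}. Then (C1) gives $|X|=2$, so $X$ is folded.

Otherwise $X$ has a unique neighboring class $Y$, which is not pendant because $\Gamma\neq K_2$. If $|Y|\ge2$, then $Y$ is split by Cases 1 and 2. Again the columns of $X$ are equal and $X$ is folded.

Let $Y=\{y\}$, and choose a neighbor $w\notin X$ of $y$. Suppose $X$ contains a double edge $\{x,x'\}$ and a further vertex $x''$. Apply (C2) to the claw with leaves $x,x'',w$. It puts $x''$ and $w$ in one class, a contradiction. By (C1), $X$ does not contain three one-vertex pieces. Thus $|X|=2$, and $X$ is folded or split. This proves the claim.

\smallskip
Two split classes are never adjacent, because a vertex of one would have both equal and opposite entries on the other. We now assign triples to the nodes. A split class with neighboring classes $Y,Y'$, one of them possibly empty, gives triples at its two ends. They are $(x,x',Y)$ and $(x,x',Y')$ in case (s1), and $(x,x',Y)$ and $(x',x,Y')$ in case (s2). A node of degree $3$ gives the triple in \eqref{eq:uniform}. At any remaining node of degree $2$, all arrows run from one class $X$ to the other class $Y$, and we take $(X,Y,\varnothing)$. These triples add up to $B$, and a folded class occurs only once. So they form a presentation.
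\end{proof}

For the two remaining graphs we use the following construction.

\smallskip
\noindent(A) \emph{Let $P$ be joined completely by single edges to a set $Y$ of one or two vertices, and to nothing else. Suppose that $P$ is a piece, or that $P$ consists of two non-adjacent vertices and either $|Y|=1$ or $P\cup Y$ is an oriented square. Then the edges incident to $P$ are contributed by triples in which each vertex of $Y$ occurs once, as a one-element side.}
\smallskip

For $P=\{x\}$, use $(x,y,\varnothing)$ or $(y,x,\varnothing)$ for each $y\in Y$. If $P$ has two equal columns, then $Y=\{y\}$, and we use $(P,y,\varnothing)$ or $(y,P,\varnothing)$. In the other cases use the two triples given above for a split class.

\begin{lemma}\label{lem:K2}
If $\Gamma=K_2$, then $Q$ has a presentation.
\end{lemma}

\begin{proof}
Let $X,Y$ be the classes. If one contains a double edge, the other has no edges, by (i).

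Suppose both have at least three vertices, and name them so that $X$ has no edges. Choose $x_1,x_2,x_3\in X$ and $y_1,y_2,y_3\in Y$. Each $x_i$ agrees on at least one pair of the $y_j$, and none agrees on a double edge. By (B1), the $y_j$ are pairwise non-adjacent, and the $x_i$ agree on exactly one pair each, these pairs being different. Up to signs and order, the rows of $(b_{x_iy_j})$ are $(1,1,-1)$, $(1,-1,1)$, $(-1,1,1)$. They are independent, contrary to (C1).

So we may assume $|Y|\le2$. If $Y$ is a double edge, the columns of $X$ are equal, and $|X|\le2$ by (C1). Then (A) applies with $Y$ in the role of $P$. Assume that $Y$ has no edge. If $X$ has at most two pieces, apply (A) to each. Suppose it has at least three.

If $|Y|=1$, then (C2) allows at most one double edge in $X$, and (C1) allows at most two one-vertex pieces. Apply (A) to the double edge and to the remaining pair.

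Let $Y=\{y,y'\}$. Both ends of a double edge agree on $y,y'$, and by (B1) at most one piece agrees. The other pieces are vertices whose columns are equal up to sign, so there are at most two by (C1). Thus $X$ consists of one agreeing piece and two vertices $x,x'$. The square $x,y,x',y'$ is oriented, since the agreeing piece violates its sum condition. Apply (A) to that piece and to $\{x,x'\}$.
\end{proof}

\begin{lemma}\label{lem:K3}
If $\Gamma=K_3$, then $Q$ has a presentation.
\end{lemma}

\begin{proof}
Let $X,Y,Z$ be the classes. Suppose $x\Rightarrow x'$ in $X$. Then every vertex of $Y\cup Z$ has an arrow to $x$, so $x$ is the sink of each triangle $xyz$. By (i), $|Y|=|Z|=1$.

First let $Y=\{y\}$ and $Z=\{z\}$, with $y\to z$. Let $O$ be the set of $x\in X$ for which $xyz$ is oriented. No vertex of $O$ lies on a double edge. So the columns of $O$ are equal, and $|O|\le2$ by (C1). By (B2), $X\setminus O$ is empty or one piece. Use $(y,z,O)$ and (A).

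Now suppose that two classes have at least two vertices. Then $Q$ is simply-laced. By (B2), no edge lies in two non-oriented triangles. An oriented triangle has one of two \emph{senses}, $X\to Y\to Z\to X$ or the reverse, and oriented triangles with a common edge have the same sense.

Suppose $x_1,x_2,x_3\in X$, $y,y'\in Y$ and $z\in Z$ are distinct. If $x_i$ does not agree on $y,y'$, exactly one of $x_iyz$, $x_iy'z$ is non-oriented. By (B1), we may therefore assume that $x_1,x_2$ do not agree, and that $x_1yz$ and $x_2y'z$ are non-oriented. The other four triangles are oriented and have a common sense. Up to a common sign, the rows $z,y,y'$ restricted to $x_1,x_2,x_3$ are $(1,1,1)$, $(1,-1,-1)$, $(-1,1,-1)$. This contradicts (C1). By symmetry, the sizes of the classes are $2,2,1$ or $2,2,2$.

In the first case, $Q$ consists of four triangles around a vertex. Some two opposite triangles are both oriented. Take them as triples, and add a triple for each of the two remaining edges.

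In the second case, $Q$ is an octahedron. Color its faces alternately with two colors. If both colors had a non-oriented face, these two faces would be antipodal and the other six would be oriented. Those six form a strip containing all twelve edges. They have a common sense, so all faces would be oriented, a contradiction. Hence the four faces of one color are oriented, and they form a presentation.
\end{proof}

By Proposition \ref{prop:pres}, these lemmas complete the proof of Theorem \ref{th:main}. \qed

\subsection{Proof of Theorem \ref{th:six}}

One direction is contained in Proposition \ref{prop:pres}. For the other, we may assume that $Q$ is connected. Condition (i) of Theorem \ref{th:main} involves at most five vertices at a time, so it holds by Lemma \ref{lem:balanced}.

Let $S$ be a claw or diamond. If $\rho(S)=4$, then the rows in $S$ and two further rows already give rank $4$. This contradicts Lemma \ref{lem:rank3} for a six-vertex subquiver. If $\rho(S)=2$ for some $S$, then $Q$ comes from a surface by Lemma \ref{lem:rank2}. Otherwise Theorem \ref{th:main} applies.

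The claw in the tree $E_6$ has $\rho=4$, so $E_6$ does not come from a surface. Its proper subquivers are unions of trees of types $A$ and $D$, which do. \qed

\subsection{Proof of Theorem \ref{th:E}}

We show that the conditions of the theorem are invariant under mutation. Call a Euclidean cycle $C$ \emph{wide} if $p,q\ge2$. An apex of a wide cycle has two non-adjacent neighbors on it.

A \emph{spike} on an arrow $x\to y$ of a cycle or double edge $C$ is a vertex $t\notin C$ whose only edges to $C$ are single arrows $y\to t\to x$. If $C$ is Euclidean but not wide, its apexes are exactly the spikes on an arrow that is alone in its direction.

\begin{lemma}\label{lem:apex}
Let $A$ be a positive semidefinite admissible companion of $Q$. Suppose every Euclidean cycle of $Q$ is wide and has $m$ as an apex; there may be none. Then $\mu_mA$ is admissible, and every Euclidean cycle of $\mu_mQ$ is wide and has $m$ as an apex.
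\end{lemma}

\begin{proof}
The quiver $Q$ is simply-laced. Its cycles through $m$, and those on which $m$ has at most one neighbor or is a spike, are oriented. In particular, $Q'=\mu_mQ$ is simply-laced.

Let $Z$ be a cycle of $Q'$ through $m$. The vertex $m$ is not a source or sink of $Z$, since $Z$ would then be a non-oriented cycle of $Q$. If $Z$ is a triangle, it is oriented, since $Q$ has no double edge. If $Z$ is longer, then $Z\setminus m$ is a cycle of $Q$ with spike $m$, so $Z$ is oriented. In both cases its sign is correct by \eqref{eq:signs}.

Let $Z$ be a cycle of $Q'$ avoiding $m$. If $m$ has at most one neighbor on $Z$, then $Z$ is unchanged. If $m$ has exactly two neighbors on $Z$ and they are adjacent, then $m$ is a spike, and $Z\cup m$ is a cycle of $Q$. In these cases $Z$ is oriented and has the correct sign.

Otherwise the neighbors of $m$ divide $Z$ into arcs, each forming an oriented cycle with $m$. The arcs alternate in direction. So $Z$ is a wide Euclidean cycle with apex $m$. Its sign is the product of an even number of negative signs, as required.
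\end{proof}

Say that $Q$ is \emph{separated} at a Euclidean cycle $C$ if every neighbor of $C$ is a spike or an apex, and every component of $Q\setminus C$ contains exactly one neighbor of $C$. These components are the \emph{branches}, and the neighbors are their \emph{roots}.

\begin{lemma}\label{lem:sep}
Let $Q$ be connected, with a positive semidefinite admissible companion. Suppose that one vertex $k$ is an apex of every Euclidean cycle. Then $Q$ is separated at each Euclidean cycle $C$.
\end{lemma}

\begin{proof}
The \emph{role} of a vertex $x$ on a Euclidean cycle (source, sink or passing) is determined by $b_{kx}$. So it is the same on all Euclidean cycles through $x$.

Let $j$ be a neighbor of $C$. If $j$ is joined to $x\in C$ by a double edge, that edge forms oriented triangles with the neighbors of $x$ in $C$. Then $x$ has different roles on that edge and on $C$, which is impossible. So all edges from $j$ to $C$ are single. If $C$ is a double edge, it follows that $j$ is an apex.

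Otherwise change signs so that $A$ is negative on the edges of $C$. Then $\sum_{c\in C}\alpha_c=0$ in $\Lambda$, and hence $\sum_{c\in C}a_{jc}=0$. If $j$ has exactly two neighbors on $C$ and they are adjacent, admissibility makes $j$ a spike.

In the remaining case, each arc between consecutive neighbors forms a cycle with $j$. This cycle is oriented exactly when the entries $a_{jc}$ at the ends of the arc have opposite signs. Suppose one such cycle is non-oriented, and let $x$ be an end of its arc. Since $x$ has the same role there as on $C$, the edge $\{j,x\}$ and the first edge of the next arc both enter $x$ or both leave it. So the next cycle is non-oriented too. Continuing around $C$, all non-zero $a_{jc}$ have the same sign, a contradiction. Thus all these cycles are oriented, and $j$ is an apex.

It remains to exclude a chordless path $P$ in $Q\setminus C$ joining distinct neighbors $t,t'$ of $C$ and containing no other neighbor.

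First let $t$ be an apex. There is an arrow $t'\to x$ with $x\in C$ not a sink. Take a directed path in $C$, possibly of length zero, from a source $s$ to $x$. Together with $t\to s$, $P$ and $t'\to x$, it forms a cycle with sink $x$. This contradicts the role of $x$. In particular, no apex is adjacent to another neighbor of $C$.

Now let $t$ be a spike on $x\to y$, and let $t'$ be a spike as well. If they lie on the same arrow, consider the cycles $P\cup x$ and $P\cup y$. Otherwise delete their two arrows from $C$, and consider the cycles formed by $P$ with each remaining path. One of the two cycles contains $t\to x$ and the other contains $y\to t$. So $t$ is a source or sink of one of them. Then $t$ is adjacent to the apex $k$, which we have just excluded.
\end{proof}

In a quiver separated at $C$, a cycle is $C$ itself, or an oriented cycle formed by a root and an arc of $C$, or lies in a branch. A companion has the correct signs on the first two kinds if and only if, after sign changes,
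\begin{equation}\label{eq:normal}
a_{cc'}=-|b_{cc'}|,\qquad a_{jc}=-b_{jc}\qquad(c\ne c'\in C,\ j\notin C).
\end{equation}

\begin{lemma}\label{lem:moves}
Let $Q$ be separated at $C$, let $A$ be admissible, and let $m\in C$. Then $\mu_mA$ is admissible, and $\mu_mQ$ is separated at a Euclidean cycle with the same value of $\beta$. Its vertex set is $C\setminus m$ if $m$ is passing, and $C$ otherwise.
\end{lemma}

\begin{proof}
Assume \eqref{eq:normal}. Let $m$ be a source. All arrows between $m$ and the roots enter $m$, so the branches are unchanged. Apexes remain apexes. A spike on one of the two arrows at $m$ moves to the other, which now has the direction that the first had. For $j\notin C$ and $c\in C\setminus m$ we have
\[
a'_{jc}=a_{jc}-b_{jm}b_{mc}=-b'_{jc},
\]
and \eqref{eq:normal} persists after a sign change at $m$. A sink is treated in the same way.

Let $w\to m\to z$ be a path in $C$. Mutation replaces it by an arrow $w\to z$ with spike $m$; if $C$ is a triangle, we get a double edge. The spikes on the two old arrows lose their edges to $w$ and $z$. Each spike of $m\to z$ acquires an arrow to each spike of $w\to m$. Thus $m$ becomes the root of a branch containing all their branches. The other roots are unaffected. The vertex $m$ becomes an apex exactly when $p$ or $q$ drops from $2$ to $1$, so $\beta$ is preserved.

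We have $a'_{wz}=a_{wz}-1$, $a'_{mw}=-1$ and $a'_{mz}=1$, so \eqref{eq:normal} persists. The new cycles in the branch of $m$ are oriented triangles through $m$, and non-oriented squares of former spikes with apex $m$. The triangles have the correct sign by \eqref{eq:signs}. The sign of a square is the product of the signs of four such triangles, so it is also correct.
\end{proof}

By mutating at passing vertices, and at a source when there is none, we can reduce $C$ to a double edge. For a branch $R$, let $R^+$ be the subquiver consisting of $R$ and one vertex of $C$ adjacent to its root.

\begin{lemma}\label{lem:lattice}
Let $Q$ be separated at a double edge $u\Rightarrow v$ with at least three branches, and let $A$ be admissible of type $E$. Then at most one branch is a single vertex. No $R^+$ contains a claw, a diamond, or an oriented cycle of length at least four.
\end{lemma}

\begin{proof}
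Let $R_i$ be the branches and $v_i$ their roots, with signs chosen so that $a_{uv_i}=-1$. The vector
\[
\lambda=\alpha_u+\tfrac12(\alpha_{v_2}+\alpha_{v_3})
\]
has squared length $1$ and $(\lambda,\alpha_u)=1$. Its pairings with all $\alpha_w$ are integers, except possibly for non-root vertices $w$ of $R_2$ and $R_3$. If $R_2,R_3$ were both single vertices, $\lambda$ would lie in $\Lambda^*$. This is impossible in type $E$, and the first assertion follows.

Suppose $R_1\cup u$ contains one of the listed subquivers. Then its root lattice $\Lambda_1$ is of type $D$ or $E$. The orthogonal projection of $\lambda$ to the span of $\Lambda_1$ is a non-zero vector of $\Lambda_1^*$, so it has length at least $1$. Hence $\lambda$ lies in that span. A non-root vertex of $R_2$ or $R_3$ is orthogonal to $\Lambda_1$, hence to $\lambda$, so it is not adjacent to its root. Therefore $R_2,R_3$ are single vertices, a contradiction.
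\end{proof}

Call $Q$ \emph{star-shaped} if it is separated at a Euclidean cycle $C$ with $\beta(C)\ge3$, every $R^+$ is of type $A$, and each arrow of $C$ has at most one spike that is not an apex. Then $C$ is the only Euclidean cycle. Such a quiver has an admissible companion: use \eqref{eq:normal}, and make one edge positive in each triangle of a branch.

\begin{lemma}\label{lem:star}
Let $Q$ be star-shaped, and let $m$ be any vertex other than an apex of a wide $C$. Then $\mu_mQ$ is star-shaped, and its admissible companion is congruent to that of $Q$.
\end{lemma}

\begin{proof}
If $m\in C$, this follows from Lemma \ref{lem:moves}, the description in its proof, and Proposition \ref{prop:known}(d). If $m$ is a non-root vertex of a branch $R$, then $R^+$ remains of type $A$. The only new cycles are triangles through $m$, and \eqref{eq:signs} applies.

Let $m$ be a spike on $x\to y$. By Proposition \ref{prop:known}(d), it has at most two neighbors in its branch, and if there are two they form an oriented triangle with $m$. Mutation replaces the arrow by $x\to m\to y$. It removes the edge between these neighbors and makes them spikes on the two new arrows, at most one on each. Other apexes remain apexes. If $m$ was an apex, then $p$ or $q$ rises from $1$ to $2$. So $\mu_mQ$ is star-shaped. Apply Lemma \ref{lem:moves} to it at the passing vertex $m$. The uniqueness of admissible companions then gives the last assertion.
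\end{proof}

\begin{lemma}\label{lem:structure}
Let $Q$ be connected, with an admissible companion of type $E$ and a Euclidean cycle $C$. Suppose that either condition (ii) of Theorem \ref{th:E} holds, or all Euclidean cycles are wide and have a common apex. Then $Q$ is star-shaped.
\end{lemma}

\begin{proof}
In both cases $\beta(C)\ge3$, and some vertex $k$ is an apex of every Euclidean cycle. By Lemmas \ref{lem:sep} and \ref{lem:moves}, we can mutate $Q$ to a quiver $\widetilde Q$ satisfying the hypotheses of Lemma \ref{lem:lattice}.

Suppose a branch $R$ of $\widetilde Q$ contains a Euclidean cycle $Z$. Either $Z$ lies in a branch of $Q$, and is wide with apex $k$, or it is one of the squares created in Lemma \ref{lem:moves}, with apex $m$. In both cases the apex has two non-adjacent neighbors on $Z$ and separates $Z$ from the double edge. So it is the center of a claw in $R^+$, contrary to Lemma \ref{lem:lattice}.

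By that lemma and Proposition \ref{prop:known}(d), every $R^+$ is therefore of type $A$. Thus $\widetilde Q$ is star-shaped. Each mutation leading back to $Q$ is at a spike or at a vertex of the Euclidean cycle, so Lemma \ref{lem:star} shows that $Q$ is star-shaped.
\end{proof}

We now prove the theorem. Let $\mathcal E$ be the set of connected quivers satisfying (i) and (ii). Take $Q\in\mathcal E$ and a vertex $m$. If $Q$ has no Euclidean cycle, or has a wide one with apex $m$, then $\mu_mQ\in\mathcal E$ by Lemmas \ref{lem:apex} and \ref{lem:structure}. In all other cases $\mu_mQ\in\mathcal E$ by Lemmas \ref{lem:structure} and \ref{lem:star}. So $\mathcal E$ is closed under mutation.

The trees $E_r$ and $E_r^{(1)}$ belong to $\mathcal E$. So does $E_r^{(1,1)}$: take the companion of $E_r^{(1)}$ and put $\alpha_v=-\alpha_u$. This proves necessity.

Conversely, let $Q\in\mathcal E$. Semidefiniteness bounds all weights in its mutation class by $2$, so the class is finite. If no member has a Euclidean cycle, all members are simply-laced. Then the class contains a Dynkin tree \cite{FZ}, which is $E_6$, $E_7$ or $E_8$ by (i).

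Otherwise some member is separated at a double edge with at least three branches. By Lemma \ref{lem:lattice}, two of them have more than one vertex, so this member contains the tree $E_6$. Hence $Q$ does not come from a surface. Since $X_6$ and $X_7$ violate (ii), Theorem \ref{th:class} shows that $Q$ has one of the nine types $E$. \qed

\subsection{Proof of Corollary \ref{cor:orb}}

By Theorem \ref{th:main}, the stated condition means that $Q_P$ comes from a surface. If $\Delta$ comes from an orbifold, let $P$ be the set of pending arcs. Replacing each of them by a self-folded triangle gives a triangulated surface with quiver $Q_P$.

Conversely, suppose $Q_P$ comes from a surface. A two-vertex diagram of weight $2$ comes from an orbifold, so assume that $\Delta$ has at least three vertices. Diagram mutation is matrix mutation applied to the signed square roots of the weights \cite{FZ}. These are the corresponding entries of $Q_P$ multiplied by $1$, $\sqrt2$ or $2$, according as zero, one or two indices lie in $P$. It follows that mutation of $\Delta$ at a vertex corresponds to mutation of $Q_P$ at all its copies.

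Thus $\Delta$ is of finite mutation type, and no diagram in its class has an edge of weight $3$. Nor does any contain $F_4$, since that would require an edge of weight $1$ inside $P$. By \cite[Theorem 5.13]{FSTu2} and \cite{FSTu3}, a connected diagram of finite mutation type with at least three vertices, which is not the diagram of a quiver, either comes from an orbifold or is mutation-equivalent to one of seven exceptional diagrams. Each of the seven has an edge of weight $3$ or contains $F_4$. So $\Delta$ comes from an orbifold. \qed

\end{document}
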